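\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tho}{\text{\th}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Extremal horizons with $\Lambda$ and the uniqueness\\
of the surrounding charged black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matejov and Podolsk\'y described all axisymmetric extremal isolated horizons (EIHs) with a cosmological constant $\Lambda$, charges and two deficit angles, and recognized among them the horizons of non-accelerating type~D black holes. We show that, as a rule, a charged EIH also determines the spacetime around it. First we embed every EIH in an explicit family of Pleba\'nski--Demia\'nski solutions, acceleration included. Exactly one black hole of this family has no NUT charge. Then we prove that an axisymmetric Einstein--Maxwell field which has a charged EIH as a Killing horizon agrees with a member of the family to all orders, and is locally isometric to it if it is analytic. Nothing is assumed about the algebraic type or the asymptotics. The theorem holds for all horizons of the Nariai and ultracold types, and for the remaining ones outside a countable set of values of one parameter. For smooth rotating horizons axial symmetry need not be assumed, which gives a uniqueness theorem for the extremal Kerr--Newman--(A)dS solution. For $\Lambda>0$, uniqueness to first order has no exceptions.
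\end{abstract}

\vfil\noindent
PACS class: 04.20.Jb, 04.40.Nr, 04.70.Bw

\newpage

\section{Introduction}

This article asks how much of a spacetime is fixed by an extremal horizon which it contains.

Isolated horizons describe black holes in equilibrium without any reference to infinity \cite{AK}. In the extremal case the field equations leave only finitely many parameters in their intrinsic geometry \cite{LP,KL}, and for smooth compact sections they even enforce axial symmetry of a rotating horizon \cite{DL,CKL}. Matejov and Podolsk\'y \cite{MP} expressed the general axisymmetric extremal isolated horizon (EIH) in terms of $\Lambda$, the area, two charges and two deficit angles. They showed that the horizons of extremal Kerr--Newman--NUT--(A)dS black holes have this form. Accelerating black holes, which they had treated for ${\Lambda=0}$ in \cite{MP0}, were left open for ${\Lambda\ne0}$. Embeddings of the uncharged horizons were later studied in \cite{Buk}.

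These works compare the horizon with a given list of exact solutions. It is harder to show that no other spacetime contains it. Li and Lucietti \cite{LL1,LL2} solved this problem to first order in the distance from the horizon for axisymmetric deformations of the Kerr, Kerr--AdS and Kerr--Newman horizons, and posed the case with both charge and $\Lambda$ as an open problem. Kolanowski \cite{Kol} solved it for static horizons. Uniqueness to all orders was proved for static horizons by Katona and Lucietti \cite{KatL} in vacuum and by Katona \cite{Kat} with charge, and for rotating vacuum horizons of the Nariai type by Zhou \cite{Zhou}. We know of no such result for a charged horizon with ${\Lambda\neq0}$ which rotates or accelerates. In that case the gravitational and electromagnetic deformations are coupled, and there is no spherical symmetry to diagonalize them.

Here we treat the whole six-parameter family of \cite{MP}. We embed each of its members in type~D spacetimes (Theorem~\ref{th:family}). For charged horizons we prove that there are no other spacetimes, apart from possible exceptions at a thin set of resonant parameters (Theorems~\ref{th:flat} and~\ref{th:main}). For ${\Lambda>0}$ we solve the problem of Li and Lucietti completely (Theorem~\ref{th:first}). The key step is to bring the coupled equations, at every order, to one symmetric eigenvalue problem whose axisymmetric part is positive.

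The paper is organized as follows. Sec.~\ref{sec:prel} recalls the horizon geometry and states the assumptions. In Sec.~\ref{sec:family} we construct the type~D spacetimes with a prescribed horizon. In Sec.~\ref{sec:modes} we study the transversal principal null direction of the electromagnetic field in a general spacetime. In Sec.~\ref{sec:ident} we identify this spacetime and compare the result with the literature. The Appendix contains the analysis of the ordinary differential equations at the poles.

\section{Preliminaries}\label{sec:prel}

We use the signature $(+---)$ and the Newman--Penrose (NP) and Geroch--Held--Penrose (GHP) formalisms \cite{NP,GHP}, with ${\Phi_{ab}=2\phi_a\bar\phi_b}$ and ${\Lambda_{\rm NP}=\Lambda/6}$. The subscripts $1,2$ on a complex constant denote its real and imaginary parts.

\subsection{Horizon data}

By the \emph{horizon data} we mean the degenerate metric, the rotation 1-form, and the pull-backs of the Maxwell field $F$ and of its dual. We use their classification (Theorem~1 of \cite{MP}, see also \cite{KL}) in the following form. The data of an axisymmetric EIH of spherical topology, with area $4\pi R^2$ and deficit angles ${\delta_\pm>-2\pi}$, are those of the surface ${r=0}$ in the near-horizon solution
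\begin{align}
\begin{split}
g_0&=\Gamma\,(2\,\dd v\,\dd r+A\,r^2\dd v^2)-\frac{\Gamma}{P}\,\dd\zeta^2-\frac{P}{\Gamma}\,(\dd\varphi+2\omega_2\, r\,\dd v)^2,\\
F_0&=\Re\Big[\frac{e}{w^2}\big(\Gamma\,\dd r\wedge\dd v-\ii\,\dd\zeta\wedge(\dd\varphi+2\omega_2\,r\,\dd v)\big)\Big].
\end{split}\label{eq:g0}
\end{align}
Here ${\zeta\in[-1,1]}$, the period of $\varphi$ is $2\pi R^2$, the constant $A$ is real, $\omega$ and $e$ are complex, and
\begin{align}
w=1+\omega\zeta,\qquad \Gamma=|w|^2,\qquad
P=(1-\zeta^2)\Big[A+\Lambda\big(2+\tfrac43\omega_1\zeta+\tfrac13|\omega|^2(1+\zeta^2)\big)\Big].\label{eq:P}
\end{align}
On $[-1,1]$ we have ${w\ne0}$ and ${P/(1-\zeta^2)>0}$. With a prime denoting $\partial_\zeta$,
\begin{align}
P''=-2A-4\Lambda\Gamma,\qquad\quad
|e|^2=A\Gamma+\Lambda\Gamma^2+\tfrac12\Gamma'P'-|\omega|^2P.\label{eq:constr}
\end{align}
The last expression is constant by the first equation.

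In the notation of \cite{MP}, ${f_{\rm EIH}=R^2P/\Gamma}$, ${\omega=1/c_\pi}$, ${\Gamma=(c_0+c_1\zeta+c_2\zeta^2)/c_0}$ and ${|e|=|Q|\,|1-\omega^2|/R^2}$, where ${Q=Q_E+\ii Q_M}$. Since ${c_1=2(\delta_--\delta_+)}$, the deficit angles are equal if and only if ${\omega_1=0}$. The horizon is \emph{charged} if ${e\ne0}$, and \emph{rotating} (its rotation 1-form is not closed) if ${\omega_2\ne0}$. The first bracket in $g_0$ is the metric of ${\rm AdS}_2$ for ${A>0}$ and of ${\rm dS}_2$ for ${A<0}$ (the \emph{Nariai type}), and it is flat for ${A=0}$ (the \emph{ultracold type}). The last two cases require ${\Lambda>0}$.

\subsection{Spacetimes containing the horizon}

Let $(g,F)$ be a smooth solution of the Einstein--Maxwell equations with $\Lambda$. Let $\xi$ be a Killing vector which preserves $F$ and has a degenerate Killing horizon $\HH$, with ${\xi\neq0}$ on $\HH$. We consider two classes.

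\begin{itemize}
\item[(A)] \emph{Axisymmetric spacetimes, strings allowed.} The horizon data are those of \eqref{eq:g0}, and $\partial_\varphi$ extends to a Killing vector which commutes with $\xi$ and preserves $F$. For each pole ${\zeta=\pm1}$ there is a constant $N_\pm$ such that $g$ and $F$ extend smoothly to an axis, once the orbits of ${\partial_\varphi+N_\pm\,\xi}$ are closed with a suitable period. We call ${N=N_+-N_-}$ the \emph{NUT charge}. It vanishes when there is no Misner string.

\item[(B)] \emph{Regular spacetimes, no further symmetry.} The horizon is ${\mathbb{R}\times S^2}$, it is smooth everywhere, and it rotates. By \cite{DL,CKL} its data are axisymmetric. They are thus given by \eqref{eq:g0} with ${\delta_\pm=0}$, ${\omega_1=0}$ and ${\omega_2\ne0}$. We put ${N=0}$.
\end{itemize}

The near-horizon limit will be taken by means of the dilations
\begin{align}
(v,r)\mapsto(v/\varsigma,\ \varsigma\, r),\qquad \varsigma\ne0,\label{eq:dil}
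\end{align}
which do not change the horizon data.

\section{Type D black holes with a prescribed horizon}\label{sec:family}

Fix the horizon data. For any complex number $\chi$ put ${k=\bar\omega\chi}$ and
\begin{align}
\begin{split}
W&=1+\omega\zeta+\chi r+k_1r\zeta,\qquad\qquad \Omega=1-k_1r\zeta,\\
\theta_1&=\Gamma\,\dd v-(2\chi_2\zeta+k_2\zeta^2)\,\dd\varphi,\qquad
\theta_2=|1+\chi r|^2\,\dd\varphi+(2\omega_2r-k_2r^2)\,\dd v,\\
\mathcal{Q}&=r^2\Big[A-\big(k_1P'(0)+\tfrac43\Lambda\chi_1\big)r-\big(k_1^2P(0)+\tfrac13\Lambda|\chi|^2\big)r^2\Big].
\end{split}
\end{align}
Multiplying out gives
\begin{align}
\theta_1\wedge\theta_2=|W|^2\,\dd v\wedge\dd\varphi,\qquad\quad
\partial_\zeta(\theta_1/W^2)=-\ii\,\partial_r(\theta_2/W^2).\label{eq:twoid}
\end{align}
We claim that the fields
\begin{align}
\begin{split}
g_\chi&=\frac1{\Omega^2}\Big(2\,\theta_1\,\dd r+\frac{\mathcal{Q}}{|W|^2}\,\theta_1^2-\frac{|W|^2}{P}\,\dd\zeta^2-\frac{P}{|W|^2}\,\theta_2^2\Big),\\
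F_\chi&=\Re\Big[\frac{e}{W^2}\,(\dd r\wedge\theta_1-\ii\,\dd\zeta\wedge\theta_2)\Big]
\end{split}\label{eq:gchi}
\end{align}
solve the field equations. The complex 2-form in the square bracket is an eigenform of the Hodge star, and it is closed by \eqref{eq:twoid}. Hence $F_\chi$ solves the Maxwell equations. In its principal tetrad ${\phi_1=e\,\Omega^2/(2W^2)}$.

\subsection{Relation to the Pleba\'nski--Demia\'nski metric}

We write the Pleba\'nski--Demia\'nski metric \cite{PD,GP} in a M\"obius-invariant way. This idea comes from ambitoric geometry \cite{ACG}, and other general forms of the metric can be found in \cite{OPA}. Let ${\bx,\by\in\mathbb{R}^2}$, let $q$ be a complex symmetric bilinear form, $\mathsf{P}$ a real binary quartic, and $T$ a complex coordinate. Put ${\mathsf{Q}(\by)=-\mathsf{P}(\by)-\frac13\Lambda|q(\by,\by)|^2}$ and
\begin{align}
(\bx\wedge\by)^2\,\dd s^2={}&\frac{\mathsf{Q}(\by)\,[\Re(q(\bx,\bx)\dd T)]^2-\mathsf{P}(\bx)\,[\Im(q(\by,\by)\dd T)]^2}{|q(\bx,\by)|^2}\nonumber\\
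&-|q(\bx,\by)|^2\Big(\frac{(\bx\wedge\dd\bx)^2}{\mathsf{P}(\bx)}+\frac{(\by\wedge\dd\by)^2}{\mathsf{Q}(\by)}\Big).\label{eq:PD}
\end{align}
For ${q=x_2y_2+\ii x_1y_1}$, ${\bx=(\hat p,1)}$, ${\by=(1,\hat r)}$ and ${T=\hat\tau+\ii\hat\sigma}$ this is the standard form of \cite[Sec.~16.1]{GP}. Its principal null directions are geodesic and shear-free. In the principal tetrad the curvature consists of $\Lambda$, $\Psi_2$ and
\begin{align}
\Phi_{11}=\tfrac12\,C\,(\bx\wedge\by)^4/|q(\bx,\by)|^4,\label{eq:Phi}
\end{align}
where $C$ is a real constant.

The expression \eqref{eq:PD} is unchanged by rescalings of $\bx$ and $\by$, by linear maps with determinant $\pm1$, and by ${(q,T,\mathsf{P})\mapsto(aq,T/a,|a|^2\mathsf{P})}$ for complex ${a\ne0}$. These operations bring to the standard form every $q$ such that
\begin{align}
\det\Re q+\det\Im q=0,\qquad \det q\ne0.\label{eq:null}
\end{align}
Indeed, both conditions are independent of the phase of $q$, which we choose so that $\det q$ is imaginary. Then ${\det\Re q=\det\Im q=0}$, so that $\Re q$ and $\Im q$ are, up to signs, squares of independent linear forms. Multiplication by a power of $\ii$ makes both signs positive.

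Now assume ${k_1\ne0}$, ${k_1\ne\omega\chi}$ and ${A\ne0}$. Take ${\mathsf{P}(\zeta,1)=P(\zeta)}$ and
\begin{gather*}
q=\omega\,x_1y_1+x_1y_2+x_2y_1+\frac{\chi}{k_1}\,x_2y_2,\\
\bx=(\zeta,1),\qquad \by=(1,k_1r),\qquad k_1T=\bar\omega\,t-\ii\bar\chi\,\psi .
\end{gather*}
Then \eqref{eq:null} holds, ${q(\bx,\by)=W}$ and ${\bx\wedge\by=-\Omega}$. By the first equation \eqref{eq:constr}, the terms of order $r^0$ and $r^1$ in $\mathsf{Q}(\by)$ cancel, and ${\mathsf{Q}(\by)=k_1^2\mathcal{Q}}$. The forms ${k_1\Re(q(\bx,\bx)\dd T)}$ and ${-\Im(q(\by,\by)\dd T)}$ are $\theta_1$ and $\theta_2$, with $(t,\psi)$ in place of $(v,\varphi)$. The substitution
\[
\dd t=\dd v+|1+\chi r|^2\,\dd r/\mathcal{Q},\qquad
\dd\psi=\dd\varphi-(2\omega_2r-k_2r^2)\,\dd r/\mathcal{Q}
\]
leaves $\theta_2$ unchanged and, by \eqref{eq:twoid}, adds $|W|^2\dd r/\mathcal{Q}$ to $\theta_1$. It turns \eqref{eq:PD} into $g_\chi$.

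The dilation \eqref{eq:dil} pulls $(g_\chi,F_\chi)$ back to $(g_{\varsigma\chi},F_{\varsigma\chi})$, and ${\chi=0}$ gives \eqref{eq:g0}. Hence ${r=0}$ is a degenerate Killing horizon with the prescribed data, and $\Phi_{11}$ has there the same value as in $g_0$. Thus ${C=|e|^2}$ in \eqref{eq:Phi}, which is the Einstein equation ${\Phi_{11}=2|\phi_1|^2}$. The field equations and the stated properties of the principal tetrad are rational identities in $(\omega,\chi,A,\Lambda)$. They hold on an open set of these parameters, and therefore for all of them.

\subsection{The axes and the NUT charge}

At ${\zeta=\pm1}$ the form $\theta_1$ annihilates ${\partial_\varphi+N_\pm\partial_v}$, where
\begin{align}
N_\pm=(k_2\pm2\chi_2)/\Gamma(\pm1).
\end{align}
By \eqref{eq:twoid}, the value of $\theta_2$ on this vector is $|W|^2/\Gamma$ there. Take ${1\mp\zeta}$ as the square of a polar radius. The fields \eqref{eq:gchi} are then smooth on the axis if the period of the angle is ${4\pi\Gamma(\pm1)/|P'(\pm1)|}$, and this number depends neither on $r$ nor on $\chi$. The NUT charge is
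\begin{align}
N(\chi)=4\,\frac{(1+\omega_2^2)\,\chi_2+\omega_1\omega_2\,\chi_1}{|1-\omega^2|^2}.\label{eq:N}
\end{align}
This real-linear function of $\chi$ never vanishes identically. We have proved the following.

\begin{theorem}\label{th:family}
Every axisymmetric EIH, with any $\Lambda$, charges and deficit angles, is the horizon ${r=0}$ of each of the solutions $(g_\chi,F_\chi)$, ${\chi\in\mathbb{C}}$. They are Pleba\'nski--Demia\'nski solutions (limiting cases included) of class~(A), with the NUT charge \eqref{eq:N}. Non-zero real multiples of $\chi$ give isometric solutions. Apart from $g_0$, and up to this rescaling, exactly one of them has ${N=0}$, namely
\begin{align}
\chi_*=1+\omega_2^2-\ii\,\omega_1\omega_2 .\label{eq:chistar}
\end{align}
Its acceleration parameter is ${k_1=\omega_1}$, which vanishes if and only if ${\delta_+=\delta_-}$.
\end{theorem}

\subsubsection*{The case ${k_1=0}$}

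For ${\omega\ne0}$ the black holes with a given horizon form a circle. Only its point ${\chi=\ii\omega}$ has ${\Omega=1}$. This is the non-accelerating case considered in \cite{MP}.

\subsubsection*{The case ${\delta_+=\delta_-}$ and ${N=0}$}

Now $\chi$ is real and ${W=1+\chi r+\ii\omega_2\zeta}$. For ${\chi\ne0}$ we obtain the extremal Kerr--Newman--(A)dS solution with the horizon radius ${r_H=P(0)^{-1/2}}$, the rotation parameter $\omega_2r_H$, and the Boyer--Lindquist radius ${r_H(1+\chi r)}$.

\section{The transversal principal null direction}\label{sec:modes}

From now on $(g,F)$ is any solution of class (A) or (B) with a \emph{charged} horizon. Then $F$ is non-null near $\HH$. One of its two principal null directions is that of $\xi$ on $\HH$, and the other is transversal. Unlike in \cite{MP}, we reserve the letter $l$ for the transversal one.

We choose coordinates $(v,\zeta,\varphi)$ on $\HH$ with ${\xi=\partial_v}$, and keep them constant along $l$. We normalize $l$ by ${g(l,\xi)=\Gamma(\zeta)}$ and define $r$ by ${l=\partial_r}$, with ${r=0}$ on $\HH$. The vector $n$ points in the other principal direction, and the phase of $m$ is fixed by ${m(\zeta)>0}$. In this tetrad ${\phi_0=\phi_2=0}$, and nothing depends on $v$.

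\subsection{An exact linear system}

The Maxwell equations read
\[
\tho\phi_1=2\rho\,\phi_1,\qquad \eth\phi_1=2\tau\phi_1,\qquad \tho'\phi_1=-2\mu\,\phi_1,\qquad \eth'\phi_1=-2\pi\phi_1 .
\]
The commutator $[\tho,\eth]$ applied to $\log\phi_1$ gives ${\tho\tau-\eth\rho=\bar\rho\tau-\sigma\pi+\bar\pi\rho+\kappa\mu}$. We eliminate $\tho\tau$ and $\eth\rho$ by the Ricci identities
\begin{align}
\tho\tau-\tho'\kappa&=\rho(\tau+\bar\pi)+\sigma(\bar\tau+\pi)+\Psi_1,\nonumber\\
\eth\rho-\eth'\sigma&=(\rho-\bar\rho)\tau+(\mu-\bar\mu)\kappa-\Psi_1.\label{eq:codazzi}
\end{align}
The result is the second of the following equations. The others are two Bianchi identities and a Ricci identity. With ${Z_\pm=3\Psi_2\pm2\Phi_{11}}$,
\begin{align}
\begin{split}
(\tho'+\mu)\Psi_0-(\eth-4\tau)\Psi_1&=Z_+\sigma,\\
(\tho'-2\mu+\bar\mu)\kappa-(\eth'-2\pi-\bar\tau)\sigma&=-2\Psi_1,\\
(\tho-4\rho)\Psi_1-(\eth'+\pi)\Psi_0&=-Z_-\kappa,\\
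(\tho-\rho-\bar\rho)\sigma-(\eth-\tau+\bar\pi)\kappa&=\Psi_0 .
\end{split}\label{eq:exact}
\end{align}
The linearization of \eqref{eq:exact} is Chandrasekhar's system for Kerr--Newman perturbations \cite{Chandra}. The equations themselves are exact, and they are linear and homogeneous in $(\kappa,\sigma,\Psi_0,\Psi_1)$. We shall use them to show that these four quantities vanish on $\HH$ to all orders.

\subsection{Equations for the leading Taylor coefficients}

In our coordinates ${g_{rr}=0}$, ${g_{rv}=\Gamma}$ and ${g_{vv}=O(r^2)}$, while $g_{va}$ and $F_{va}$ are $O(r)$ for ${a=\zeta,\varphi}$. The pull-backs of $(g,F)$ by \eqref{eq:dil} therefore converge with all derivatives as ${\varsigma\to0}$. The limit is a near-horizon geometry in Gaussian null form, with the affine parameter $\Gamma r$. Such a geometry is determined by its horizon data \cite{KL}, so it is \eqref{eq:g0}.

The tetrad, boosted by the factor $\varsigma$ and suitably oriented, converges to
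\begin{align}
D=\partial_r,\qquad
\Delta=\frac1\Gamma\big(\partial_v-2\omega_2r\,\partial_\varphi-\tfrac12Ar^2\partial_r\big),\qquad
\delta=h\,\partial_\zeta+\frac{\ii}{2h}\,\partial_\varphi,\label{eq:tetrad}
\end{align}
where ${h^2=P/(2\Gamma)}$. Thus, if a quantity $\eta$ has weight $b$ under constant boosts, $\varsigma^b\eta(\varsigma r)$ converges to its value in \eqref{eq:g0}. In particular, \emph{on $\HH$ the quantities with ${b=0}$ are the same as in \eqref{eq:g0}, and those with ${b<0}$ vanish.}

Let us abbreviate
\[
p=\omega/w,\qquad c=\bar w/w^2,\qquad\text{so that}\qquad p'=-p^2,\qquad \Gamma p=\tfrac12\Gamma'+\ii\omega_2 .
\]
The commutators of \eqref{eq:tetrad} show that the only non-zero spin coefficients of $g_0$ are given by
\begin{align}
\pi=-\tau=\alpha+\bar\beta=hp,\qquad \alpha-\bar\beta=-h',\qquad \gamma=Ar/(2\Gamma).
\end{align}
On a quantity of boost weight $b$ and spin weight $s$ which is proportional to $\exp(\ii M\varphi)$, the GHP operators are therefore
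\begin{align}
\begin{aligned}
\tho&=\partial_r,& \tho'&=-\frac r\Gamma\big(\tfrac12A\,r\partial_r+bA+2\ii\omega_2M\big),\\
\eth&=h(\nabla_--b\bar p)-sh',\qquad& \eth'&=h(\nabla_+-bp)+sh',
\end{aligned}\label{eq:ops}
\end{align}
where ${\nabla_\pm=\partial_\zeta\pm M\Gamma/P}$. The Ricci identity ${\Psi_2=\eth'\tau-\tau\bar\tau-\frac13\Lambda}$ and \eqref{eq:constr} give
\begin{align}
\Gamma\Psi_2=Pp^2-\tfrac12P'p-\tfrac13\Lambda\Gamma,\qquad
(w^3\Psi_2)'=|e|^2p\,\bar c,\qquad 2w^3\Phi_{11}=|e|^2\bar c.\label{eq:Psi2}
\end{align}

The weights $(b,s)$ of $\sigma,\Psi_1,\kappa,\Psi_0$ are $(1,2)$, $(1,1)$, $(2,1)$, $(2,2)$. We argue by induction on ${j\ge1}$, with the hypothesis
\begin{align}
\sigma,\ \Psi_1=O(r^{j-1}),\qquad\quad \kappa,\ \Psi_0=O(r^{j-2}).\label{eq:ind}
\end{align}
It is empty for ${j=1}$. Denote by hats the coefficients of the indicated powers of $r$, with ${\hat\kappa=\hat\Psi_0=0}$ for ${j=1}$. To pass from $j$ to ${j+1}$ we must show that all four coefficients vanish.

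Apply the dilation to \eqref{eq:exact}, divide by $\varsigma^j$, and let ${\varsigma\to0}$. It follows that the four leading monomials solve \eqref{eq:exact} on the background \eqref{eq:g0}. Near a pole we may use a smooth vector $m$, which changes the leading coefficients only by the usual phases. They are thus smooth spin-weighted functions on the sphere, each pole being smoothed as described in (A). It suffices to treat each Fourier mode separately. In class (A) only ${M=0}$ occurs.

For a fixed mode we substitute
\begin{align}
\hat\Psi_1=\frac{h\bar w}{w}\,y,\qquad \hat\sigma=\frac{u}{h^2\bar w},\qquad
\hat\Psi_0=\frac{G}{h^2w^2},\qquad \hat\kappa=h\bar ww^2K,\label{eq:subst}
\end{align}
and we put ${\DD_\pm=\nabla_\pm\mp3p}$ and ${B=\frac12A(j+2)+2\ii\omega_2M}$. By \eqref{eq:ops}, the first and the second pair of equations \eqref{eq:exact} become
\begin{align}
\mathcal{S}(y,u)&\equiv\Big(\frac{P^2}4\,\DD_-y+w^3Z_+u,\ \ \frac2P\,\DD_+u-2cy\Big)=-B\,(G,K),\label{eq:S}\\
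\mathcal{T}(G,K)&\equiv\Big(\frac2P\,\DD_+G-w^3Z_-K,\ \ \frac{P^2}4\,\DD_-K+cG\Big)=(j-1)\,(y,u).\label{eq:T}
\end{align}

\subsection{Symmetric form of the equations}

Equations \eqref{eq:S} and \eqref{eq:T} imply ${-2\mathcal{T}\mathcal{S}(y,u)=2(j-1)B\,(y,u)}$. Since ${cw^3=\Gamma}$, the two components of the left-hand side are
\begin{align*}
&-P^{-1}\DD_+P^2\DD_-y-4\Gamma Z_-y-4P^{-1}\big[\DD_+(w^3Z_+u)-w^3Z_-\DD_+u\big],\\
&-P^2\DD_-P^{-1}\DD_+u-2\Gamma Z_+u+\tfrac12P^2\big[2\DD_-(cy)-c\,\DD_-y\big].
\end{align*}
From \eqref{eq:Psi2} and ${c'=c(\bar p-2p)}$ we obtain
\begin{align*}
-P^{-1}\DD_+P^2\DD_-&=-P^{-1}\nabla_+P^2\nabla_-+12\Gamma\Psi_2+4\Lambda\Gamma-6M\Gamma p,\\
-P^2\DD_-P^{-1}\DD_+&=-P^2\nabla_-P^{-1}\nabla_++6\Gamma\Psi_2+2\Lambda\Gamma-6M\Gamma p,\\
\DD_+(w^3Z_+u)-w^3Z_-\DD_+u&=2|e|^2\bar c\,\Gamma\,\nabla_+(u/\Gamma),\\
2\DD_-(cy)-c\,\DD_-y&=\Gamma^{-1}\nabla_-(c\Gamma y).
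\end{align*}
The complex function $\Psi_2$ cancels in both components, and the imaginary part of $\Gamma p$ is constant. What remains is the eigenvalue problem
\begin{align}
\begin{split}
E\,y&=-\frac1P\nabla_+P^2\nabla_-y+\Big(2A+4\Lambda\Gamma+\frac{4|e|^2}\Gamma-3M\Gamma'\Big)y-\frac{8|e|^2}{P}\,\bar c\,\Gamma\,\nabla_+\frac u\Gamma,\\
E\,u&=-P^2\nabla_-\frac1P\nabla_+u+\Big(2A+2\Lambda\Gamma-\frac{2|e|^2}\Gamma-3M\Gamma'\Big)u+\frac{P^2}{2\Gamma}\,\nabla_-(c\Gamma y),
\end{split}\label{eq:sym}
\end{align}
with
\begin{align}
E=2(j-1)B+2A+6\ii\omega_2M=A\,j(j+1)+2\ii\omega_2M(2j+1).\label{eq:E}
\end{align}
A symmetric coupling of this kind was found by Giorgi \cite{Giorgi} in the wave equations for perturbations of the Kerr--Newman spacetime.

\subsubsection*{The case ${M\ne0}$}

This occurs only in class (B), where ${\omega_2\ne0}$. Multiply the equations \eqref{eq:sym} by $P\bar y$ and $16|e|^2\bar u/P^2$, add them, and integrate over $[-1,1]$. The adjoint of $\nabla_+$ is $-\nabla_-$. Smoothness on the sphere gives ${y=O(P^{-1/2})}$, ${\nabla_-y=O(P^{-1})}$, ${u=O(P)}$ and ${\nabla_+u=O(P^{1/2})}$, so there are no boundary terms. The diagonal terms are real, and the two coupling terms add up to ${-16|e|^2\Re\int\overline{c\Gamma y}\;\nabla_+(u/\Gamma)\,\dd\zeta}$. Hence
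\[
\Im E\int_{-1}^1\Big(P|y|^2+16|e|^2\frac{|u|^2}{P^2}\Big)\dd\zeta=0 .
\]
Since ${\Im E\neq0}$, we get ${y=u=0}$. Since ${B\ne0}$, equation \eqref{eq:S} gives ${G=K=0}$.

\subsubsection*{The case ${M=0}$}

A smooth axisymmetric function of spin weight ${s\ge0}$ is $P^{s/2}$ times a smooth function of $\zeta$. Thus $y$, $u/P^2$, $K$ and $G/P^2$ are smooth on $[-1,1]$. Introduce
\begin{align}
z=Py,\qquad U=u/\Gamma,\qquad X=c\Gamma y-2\Gamma^2U'/P.\label{eq:zUX}
\end{align}
The two relations \eqref{eq:constr} imply, respectively,
\begin{align*}
-P^{-1}(P^2y')'&=-z''-(2A+4\Lambda\Gamma)\,y,\\
-P^2(u'/P)'&=-(P^2/\Gamma)\,(\Gamma^2U'/P)'-\big(2A+2\Lambda\Gamma-2|e|^2/\Gamma\big)\,u .
\end{align*}
The system \eqref{eq:sym} and the definition of $X$ now take the simple form
\begin{align}
-z''+\frac{4|e|^2}{\bar w^3}\,X=E\,\frac zP,\qquad
X'=2E\,\frac{\Gamma^2}{P^2}\,U,\qquad
2U'=\frac z{w^3}-\frac P{\Gamma^2}\,X.\label{eq:red}
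\end{align}
We call a solution \emph{regular} if $z/P$, $U/P^2$ and $X$ are continuous on $[-1,1]$. We call a charged horizon \emph{resonant} if \eqref{eq:red} has a non-zero regular solution with ${E=A\,j(j+1)}$ for some integer ${j\ge1}$. This is a property of the horizon data alone.

Let a solution be regular, with $E$ real. Multiplying the second equation by $\bar U$, integrating by parts and using the third one, we get
\[
\int\frac{\bar z\,X}{\bar w^3}\,\dd\zeta=\int\Big(\frac P{\Gamma^2}|X|^2-4E\,\frac{\Gamma^2}{P^2}|U|^2\Big)\dd\zeta .
\]
The first equation, multiplied by $\bar z$, then gives
\begin{align}
\int_{-1}^1\Big(|z'|^2+4|e|^2\frac P{\Gamma^2}|X|^2\Big)\dd\zeta
=E\int_{-1}^1\Big(\frac{|z|^2}P+16|e|^2\frac{\Gamma^2}{P^2}|U|^2\Big)\dd\zeta .\label{eq:energy}
\end{align}
If ${E\le0}$, then ${z=X=0}$, and hence ${U=0}$. So no horizon with ${A\le0}$ is resonant. In the Appendix we show that resonances with ${A>0}$ are rare.

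For a non-resonant horizon ${y=u=0}$. If ${A\ne0}$, then ${B\ne0}$ and \eqref{eq:S} gives ${G=K=0}$. If ${A=0}$, we are left with ${\mathcal{T}(G,K)=0}$, and the Appendix shows that again ${G=K=0}$. This completes the induction.

\begin{theorem}\label{th:flat}
No charged horizon with ${A\le0}$ is resonant. For each $\omega$, the charged horizons with ${A>0}$ are resonant for at most countably many values of $\Lambda/A$. In a spacetime of class (A) or (B) with a charged non-resonant horizon, $\kappa$, $\sigma$, $\Psi_0$ and $\Psi_1$ vanish on $\HH$ to infinite order.
\end{theorem}

\section{Identification of the spacetime with a type D black hole}\label{sec:ident}

We first compare the spacetime with \eqref{eq:gchi} on the horizon. For this we need only that ${\sigma=\Psi_1=0}$ on $\HH$. Since also ${\mu=0}$ there, \eqref{eq:codazzi} reduces to
\begin{align}
\eth\rho=(\rho-\bar\rho)\,\tau\qquad\text{on }\HH .\label{eq:rho}
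\end{align}
This equation is real-linear, and its coefficients are fixed by the horizon data. A solution which vanishes at one point of the equator ${\zeta=0}$ vanishes everywhere. In class (A) this is uniqueness for an ordinary differential equation. In class (B) it is the similarity principle \cite{Vekua}. Namely, we write \eqref{eq:rho} as ${\bar\partial\rho=\rho\,\vartheta}$ with a bounded $(0,1)$-form $\vartheta$, and solve ${\bar\partial f=\vartheta}$ on $S^2$ with $f$ continuous. Then $\rho\exp(-f)$ is holomorphic, hence constant.

In \eqref{eq:gchi} we have ${l=\Omega^2\partial_r}$, and ${D\phi_1=2\rho\phi_1}$ gives ${\rho=-\chi}$ at ${r=\zeta=0}$. There is thus exactly one $\chi$ for which $g$ and $g_\chi$ have the same $\rho$ on $\HH$.

On $\HH$ we have ${n=\partial_v/\Gamma}$, and $m$ is the lift of the vector $\delta$ of \eqref{eq:tetrad} to the kernel of the 1-form ${\varpi=g(l,\cdot)/\Gamma}$. This form is $\dd v$ plus a form on the sphere. Its differential is fixed by $\rho$, because ${\varpi([\bar m,m])=(\bar\rho-\rho)/\Gamma}$. The forms $\varpi$ of $g$ and $g_\chi$ therefore differ by a closed 1-form. Since ${\varpi(\partial_\varphi)\to-N_\pm}$ at the poles, Stokes' theorem gives ${N(\chi)=N}$. We remove the closed form by ${v\mapsto v+f+{\rm const}\cdot\varphi}$, where $f$ is a function on the sphere, axisymmetric in class (A). After that, the two tetrads agree on $\HH$. So do $\rho$, $\sigma$, and all quantities of boost weight ${b\le0}$.

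Now let the horizon be non-resonant, and let us work with Taylor series in $r$. By Theorem~\ref{th:flat}, ${\kappa=\sigma=\Psi_0=\Psi_1=0}$. Hence $l$ is geodesic, and it is affinely parametrized because $g(l,\xi)$ is constant along it. In \eqref{eq:gchi} the corresponding parameter is $r/\Omega$, and we use it there as the radial coordinate.

In both spacetimes we replace $n$ and $m$ by their parallel transports from $\HH$ along $l$. Then ${\epsilon=\pi=0}$, and $\kappa,\sigma,\Psi_0,\Psi_1,\phi_0$ remain zero. The values of $\rho,\tau,\alpha,\beta,\gamma$ on $\HH$ do not change, since they involve only derivatives tangent to $\HH$. The NP equations now contain the closed system of ordinary differential equations
\begin{gather}
D\rho=\rho^2,\qquad D\tau=\rho\tau,\qquad D\alpha=\rho\alpha,\qquad D\beta=\bar\rho\beta,\qquad D\phi_1=2\rho\phi_1,\nonumber\\
D\gamma=\tau\alpha+\bar\tau\beta+\Psi_2+2|\phi_1|^2-\tfrac16\Lambda,\qquad D\Psi_2=3\rho\Psi_2+4\rho|\phi_1|^2,\label{eq:radial}\\
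[n,l]=(\gamma+\bar\gamma)\,l-\bar\tau m-\tau\bar m,\qquad [m,l]=(\bar\alpha+\beta)\,l-\bar\rho\,m .\nonumber
\end{gather}
The last line gives the $r$-derivatives of the components of $n$ and $m$. Both spacetimes have the same initial values, so their tetrads, and with them their metrics, have the same Taylor series. The same holds for $\phi_1$, and for $\phi_2$, which solves ${D\phi_2=\rho\phi_2+\bar\delta\phi_1}$ and vanishes on $\HH$. If the fields are analytic, so are the coordinates which we have constructed, and the series converge. This proves our main result.

\begin{theorem}\label{th:main}
Let $(g,F)$ be an Einstein--Maxwell field of class (A) or (B) with a charged non-resonant horizon. This includes all charged horizons of the Nariai and ultracold types and, for each $\omega$, those of the ${\rm AdS}_2$ type for all but countably many values of $\Lambda/A$. Then $(g,F)$ agrees on the horizon to infinite order with one of the type~D solutions $(g_\chi,F_\chi)$, and ${N(\chi)=N}$. If $(g,F)$ is analytic, it is locally isometric to this solution near the horizon.

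In particular, if there is no NUT charge, the only possibilities are the near-horizon geometry \eqref{eq:g0} and the single black hole \eqref{eq:chistar}.
\end{theorem}

\subsection{Kerr--Newman--(A)dS black holes}

In class (B) we have ${\delta_\pm=0}$ and ${N=0}$. Theorem~\ref{th:main} thus says the following. \emph{Near a charged, rotating, non-resonant degenerate Killing horizon with smooth spherical sections, an analytic Einstein--Maxwell field invariant under the horizon generator is the extremal Kerr--Newman--(A)dS solution or its near-horizon geometry.} No other symmetry is assumed. For the rotating charged Nariai and ultracold horizons there is no restriction on the parameters.

\subsection{First-order deformations for ${\Lambda>0}$}

At the order ${j=1}$ we can say more, because ${G=K=0}$ from the start. Modes with ${M\ne0}$ vanish as before. For ${M=0}$ write ${u=P^2V/w}$, with $V$ smooth. The second component of \eqref{eq:S} is ${cPy=u'-3pu}$, so that \eqref{eq:zUX} becomes
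\[
X=-\bar wPV'-2(\bar wP'-\bar\omega P)\,V .
\]
The second equation \eqref{eq:red} with ${E=2A}$ reads ${X'=4A\bar wV}$. By \eqref{eq:constr} this is the single equation
\begin{align}
\Big(\frac{P^3}{\bar w}\,V'\Big)'=8\Lambda\,wP^2\,V .\label{eq:V}
\end{align}
Multiplying by $\bar V$ and integrating, we obtain
\[
\int_{-1}^1w\,\Big(\frac{P^3}{\Gamma}|V'|^2+8\Lambda P^2|V|^2\Big)\dd\zeta=0 .
\]
The values of $w$ fill a segment which misses the origin, so they lie in an open half-plane bounded by a line through the origin. For ${\Lambda>0}$ it follows that ${V=0}$. Thus ${u=y=0}$, that is ${\sigma=\Psi_1=0}$ on $\HH$, and the first part of this section applies. The quantities matched there determine the connection of $\HH$ and the full tensor $F$ on $\HH$. These contain the first-order data of \cite{LL2}, namely the transversal extrinsic curvature of a section and the components $F_{ra}$.

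\begin{theorem}\label{th:first}
Let ${\Lambda>0}$. In every spacetime of class (A) or (B) with a charged horizon, resonant or not, the first-order transverse deformation of the horizon is that of one of the solutions $(g_\chi,F_\chi)$. For ${N=0}$ it is unique up to a real factor and a change of the section.
\end{theorem}

\subsection{Comparison with previous results}

For ${\Lambda=0}$, the same integral shows that $V$ is a complex constant. Together with the real parameter on the line ${N(\chi)=0}$, this agrees with the three-dimensional space of deformations of the Kerr--Newman horizon found in \cite{LL2}. That space contains black holes in an external magnetic field. Hence the assumption ${\Lambda>0}$ in Theorem~\ref{th:first} cannot be weakened to ${\Lambda\ge0}$, and some exceptions in Theorem~\ref{th:main} are unavoidable.

For ${\omega=0}$, the functions $z/P$ and $X$ can be taken proportional to the derivative of the Legendre polynomial of degree ${\ell\ge2}$. Then \eqref{eq:red} gives
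\[
(E-L)(E-L-2A-4\Lambda)=4|e|^2E,\qquad L=(A+2\Lambda)(\ell-1)(\ell+2).
\]
With ${E=Aj(j+1)}$ and $j$ real, this is the equation for the scaling exponents of the Reissner--Nordstr\"om--(A)dS horizon studied in \cite{HKS}. For ${\Lambda=0}$ it gives ${j=\ell\pm1}$. Our division into Nariai, ultracold and generic ${\rm AdS}_2$ horizons is the one which Katona \cite{Kat} found in the static case.

The order-by-order strategy is that of \cite{KatL,Kat,Zhou}. In vacuum, the extension of the axial symmetry from a degenerate horizon is treated in \cite{HLZ}. Chandrasekhar's system has recently been separated on the full Kerr--Newman--(A)dS background \cite{Zhao}, but our proof does not use this.

\section{Conclusion}

We have extended the relation between EIHs and type~D black holes found in \cite{MP} in two ways. First, every horizon of the six-parameter family is contained in the explicit solutions \eqref{eq:gchi}, which include the accelerating ones. Their acceleration and NUT charge are linear functions of one complex parameter, and the condition ${N=0}$ selects a single black hole. Second, for charged non-resonant horizons the algebraic type~D follows from the field equations, and these solutions are the only analytic ones. The identity \eqref{eq:energy} excludes all resonances of the Nariai and ultracold horizons, whatever their rotation and deficit angles.

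Three questions remain outside these results. Our tetrad requires a non-zero charge, so that Theorems~\ref{th:flat}--\ref{th:first} say nothing about uncharged horizons. We have not decided whether uniqueness really fails at the resonances with ${\Lambda\ne0}$. Finally, for smooth fields we obtain only the equality of Taylor series.

\section*{Appendix: Analysis of the regular solutions}

\subsection*{The number of resonances for ${A>0}$}

Fix $\omega$. The pairs $(A,\Lambda)$ for which ${P/(1-\zeta^2)>0}$ on $[-1,1]$ form an open convex cone $\mathcal{C}$. It contains the ray ${A=0}$, ${\Lambda>0}$, where $P$ is strictly concave. We consider \eqref{eq:red} on the whole of $\mathcal{C}$, with ${E=Aj(j+1)}$ and with $|e|^2$ standing for the linear function given by \eqref{eq:constr}, even where it is negative. In terms of ${\tilde A=A+\frac43\Lambda}$,
\begin{align}
|e|^2=\tilde A\,(1-|\omega|^2)-\tfrac13\Lambda\,|1-\omega^2|^2,\qquad
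P'(\pm1)=\mp2\big(\tilde A+\tfrac23\Lambda\,\Gamma(\pm1)\big).\label{eq:lin}
\end{align}

A solution is regular at ${\zeta_0=\pm1}$ if and only if
\begin{gather*}
Py=z'(\zeta_0)(\zeta-\zeta_0)+\int_{\zeta_0}^\zeta(\zeta-t)\Big(\frac{4|e|^2}{\bar w^3}X-Ey\Big)\dd t,\\
X=X(\zeta_0)+2E\int_{\zeta_0}^\zeta\frac{\Gamma^2}{P^2}\,U\,\dd t,\qquad
U=\frac12\int_{\zeta_0}^\zeta P\Big(\frac y{w^3}-\frac X{\Gamma^2}\Big)\dd t,
\end{gather*}
with $y$ and $X$ continuous. The zero of $P$ is simple. Hence $|U|/P^2$ at a point $t$ is bounded by a constant times the maximum of ${|y|+|X|}$ between $\zeta_0$ and $t$, and ${|\zeta-t|/P(\zeta)}$ is bounded. So this is a Volterra system for $(y,X)$. Its Picard iteration converges uniformly between $\zeta_0$ and $0$, and locally uniformly for $(A,\Lambda)$ in a complex neighbourhood of $\mathcal{C}$.

The solutions regular at $\zeta_0$ are therefore parametrized by $z'(\zeta_0)$ and $X(\zeta_0)$, and depend analytically on $(A,\Lambda)$. Matching $(z,z',X,U)$ at ${\zeta=0}$ gives a ${4\times4}$ determinant $d_j(A,\Lambda)$. It is analytic on $\mathcal{C}$, and it vanishes exactly when a non-zero regular solution exists. Its zero set consists of rays, because \eqref{eq:red} is preserved when $A,\Lambda,z,U$ are multiplied by a common positive factor.

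We show that ${d_j\ne0}$ on the ray ${A=0}$. There ${E=0}$, so $X$ is constant. If ${X=0}$, the solution is trivial. If ${X=1}$, then
\[
z=-\frac{2|e|^2(1-\zeta^2)}{(1-\bar\omega^2)\,\bar w},\qquad
-2U'=\frac P{\Gamma^2}+\frac{2|e|^2(1-\zeta^2)}{(1-\bar\omega^2)\,\bar ww^3}.
\]
For any $A$, the relations \eqref{eq:constr} show that the last expression, multiplied by $\bar\omega^2$, equals
\[
\Big(\frac{P'}{2w^2}-\frac{\bar\omega P}{\bar ww^2}\Big)'-\frac A{w^2}+\frac{2|e|^2(1-\bar\omega\zeta)}{(1-\bar\omega^2)\,w^3}.
\]
The integrals of $w^{-2}$ and ${(1-\bar\omega\zeta)w^{-3}}$ over $[-1,1]$ are ${2/(1-\omega^2)}$ and ${2(1+|\omega|^2)/(1-\omega^2)^2}$. Inserting \eqref{eq:lin}, we find
\[
U(1)-U(-1)=-\frac{2\tilde A}{|1-\omega^2|^2},
\]
and by continuity this holds also for ${\omega=0}$. On our ray ${\tilde A=\frac43\Lambda\ne0}$, so $U$ cannot vanish at both poles.

The rays of $\mathcal{C}$ form an interval. By analyticity, those on which ${d_j=0}$ are isolated in it. Their union over all $j$ is countable, as claimed in Theorem~\ref{th:flat}.

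\subsection*{The case ${A=0}$}

Let ${A=M=0}$ and ${e\ne0}$. Suppose that ${\mathcal{T}(G,K)=0}$, with $K$ and $G/P^2$ smooth. We first solve the auxiliary equation ${\mathcal{S}(y,u)=(G,K)}$, that is
\[
(w^3y)'=\frac{4w^3}{P^2}\,(G-w^3Z_+u),\qquad
\Big(\frac u{w^3}\Big)'=\frac P{2w^3}\,(K+2cy).
\]
Integrating from $\zeta_0$ with ${u(\zeta_0)=0}$, we again obtain a Volterra equation for $y$. For each value of $y(\zeta_0)$ it has exactly one solution, and $y$, $u/P^2$ and $u'/P$ are continuous up to the pole. Matching $(y,u)$ at ${\zeta=0}$ gives two linear equations for the two numbers $y(\pm1)$.

For ${A=M=0}$, the equation ${\mathcal{T}\mathcal{S}(y,u)=0}$ is the system \eqref{eq:red} with ${E=0}$. By \eqref{eq:energy} it has no non-zero regular solution. In particular ${\mathcal{S}(y,u)=0}$ has none, so the two linear equations are uniquely solvable. Their solution satisfies ${\mathcal{T}\mathcal{S}(y,u)=\mathcal{T}(G,K)=0}$, and hence it vanishes. Therefore ${(G,K)=\mathcal{S}(y,u)=0}$.

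\end{document}
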